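\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Rad\'o's Theorem for First Order Elliptic Systems in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rad\'o's theorem says that a continuous function which is holomorphic off its zero set is holomorphic. We show that it extends to monogenic functions in every dimension, and that it is false for almost every square first order elliptic system with constant coefficients in dimension $n\geq 3$. The counterexamples are H\"older continuous and compactly supported. In $\R^3$ we determine exactly the square systems for which the theorem is true. As an application, we characterize those whose solutions on bounded domains are determined by their continuous boundary values.
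\end{abstract}

\section{Introduction}

A classical theorem of Rad\'o \cite{Rado} asserts that a continuous function $f$ on a plane open set which satisfies
\begin{equation}
\label{CR}
\bar\partial f=0\qquad\mbox{on the set }\{f\neq0\}
\end{equation}
is holomorphic everywhere. It has a special place among removability theorems, since nothing is assumed about the size or the shape of the exceptional set. Kr\'al \cite{Kral} proved an analog for harmonic functions of class $C^1$. It was extended to $p$-harmonic functions by Kilpel\"ainen \cite{Kil} in the plane, and by Juutinen and Lindqvist \cite{JL1,JL2} in all dimensions; the latter also remove the critical set. For a general elliptic operator of order $k$, the analog is known for functions whose derivatives of order $k-1$ are locally Lipschitz, see \cite[Ch.~1]{Tar}. The theorems of Rad\'o and Kr\'al only require these derivatives to be continuous. To our knowledge, it has remained open whether continuity is enough in general.

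We consider this problem for first order elliptic systems with constant coefficients. Thus $u$ is a continuous vector valued function on an open subset of $\R^n$, equation \eqref{CR} is replaced by
\begin{equation}
\label{sys}
A_1\partial_1u+\cdots+A_n\partial_nu=0\qquad\mbox{on the set }\{u\neq0\},
\end{equation}
and one asks whether $u$ solves the system everywhere. The answer is positive for the Dirac operator of Clifford analysis, for Fueter's operator, and for the generalized Cauchy-Riemann systems of Stein and Weiss \cite{SW}. More generally it is positive for the systems we call \emph{triangular}: in a suitable basis, each component of a solution satisfies a scalar elliptic equation of second order whose right-hand side involves only the preceding components. This half of our result is elementary and rests on a standard truncation argument.

The main point of the paper is that the answer is negative in general. If the system is square and Rad\'o's theorem holds for it, then $\det(\xi_1A_1+\cdots+\xi_nA_n)$ must be a product of quadratic forms, which almost never happens when $n\geq3$. When $n=3$ we obtain a complete answer: a square system obeys Rad\'o's theorem if and only if it is triangular. For example, consider
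\begin{equation}
\label{example}
\begin{array}{l}
\partial_1u_1+\partial_2u_2+\partial_3u_3=0,\\
\partial_1u_0+\partial_2u_3-\partial_3u_2+\epsilon\,\partial_1u_1=0,\\
\partial_2u_0+\partial_3u_1-\partial_1u_3+\epsilon\,\partial_2u_2=0,\\
\partial_3u_0+\partial_1u_2-\partial_2u_1=0.
\end{array}
\end{equation}
For $\epsilon=0$ this is the Moisil-Teodorescu system, and Rad\'o's theorem holds. For every $\epsilon\in(0,1]$ there is a nonzero, compactly supported, H\"older continuous function which solves \eqref{example} wherever it does not vanish.

The counterexamples are built by corrugating the boundary of a domain again and again, while adding rapidly oscillating solutions that decay away from it. This scheme borrows from Nash's construction of isometric embeddings \cite{Nash}, in its H\"older version \cite{CDS}, and from Wolff's use of high frequency corrections for harmonic gradients \cite{Wolff}. It is well known that the maximum modulus principle puts strong algebraic restrictions on an elliptic system \cite{HP,KM}. What we need is more: the modulus of an arbitrary solution must be lowered by a fixed factor on the whole boundary, with almost no change inside. This turns out to be possible as soon as every component sees two decaying modes at some common tangential frequency.

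Section \ref{prelim} fixes notation and collects the analytic lemmas, including the basic step of the construction. The main theorem is stated and proved in Section \ref{main}. Section \ref{var} deals with H\"older exponents and generic systems, and Section \ref{uniq} with uniqueness for boundary value problems.

\section{Preliminaries}
\label{prelim}

Let $n\geq2$, let $A_1,\ldots,A_n$ be real $r\times m$ matrices, and put $A(\xi)=\sum\xi_jA_j$. Complex systems are included by separating real and imaginary parts. Throughout, $A$ is \emph{elliptic}, meaning that there are constants $0<\kappa\leq\kappa'$ with
\begin{equation}
\label{ell}
\kappa|\xi||z|\leq|A(\xi)z|\leq\kappa'|\xi||z|,\qquad \xi\in\R^n,\ z\in\R^m.
\end{equation}
We call $A$ \emph{square} if $r=m$. We write $\cR=\R[\xi_1,\ldots,\xi_n]$, and divisibility refers to this ring unless otherwise stated. We let $P_A$ be the greatest common divisor of the $m\times m$ minors of $A(\xi)$, so that $P_A=\det A$ for a square system. The factors of $P_A$ are homogeneous and have no zero in $\R^n\setminus\{0\}$, hence they have even degree.

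A \emph{solution} is an $\R^m$-valued function $u$ on an open set such that $A(\partial)u=0$ in the sense of distributions. Solutions are smooth, and they satisfy the interior estimates
\begin{equation}
\label{interior}
|\partial^\gamma u(x)|\leq C_\gamma\,\rho^{-|\gamma|}\sup_{B(x,\rho)}|u|.
\end{equation}
By \eqref{ell} and Plancherel's theorem,
\begin{equation}
\label{korn}
\kappa\|\nabla f\|_{L^2}\leq\|A(\partial)f\|_{L^2},\qquad f\in W^{1,2}(\R^n,\R^m),
\end{equation}
where matrices carry the Euclidean norm. In particular, a compactly supported solution on $\R^n$ is zero.

We say that $A$ has the \emph{Rad\'o property} if, for every open set $\Omega$, each continuous $u:\Omega\to\R^m$ which is a solution on $\{u\neq0\}$ is a solution on $\Omega$. The gradient of a Sobolev function vanishes almost everywhere on its zero set \cite[Lemma 7.7]{GT}. Therefore
\begin{equation}
\label{sob}
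\mbox{such a function $u$ is a solution on $\Omega$ as soon as $u\in W^{1,1}_{\rm loc}(\Omega)$.}
\end{equation}

We say that $A$ is \emph{triangular} if there are a basis $\nu_1,\ldots,\nu_m$ of $\R^m$, positive definite quadratic forms $q_j$, and quadratic forms $p_{ji}$, such that every solution satisfies
\begin{equation}
\label{tri}
q_j(\partial)(\nu_j\cdot u)=\sum_{i<j}p_{ji}(\partial)(\nu_i\cdot u),\qquad j=1,\ldots,m.
\end{equation}
This is the case if all solutions are harmonic, as they are for the Dirac, Fueter and Stein-Weiss systems \cite{GM,SW}. Another example in $\R^3$ is ${\rm div}\,F=0$, ${\rm curl}\,F+H\nabla f=0$, where $H$ is a positive definite symmetric matrix. Indeed, one then has ${\rm div}(H\nabla f)=0$ and $\Delta F={\rm curl}(H\nabla f)$.

Triangular systems will be handled with the following Caccioppoli estimate.

\begin{lemma}
\label{energy}
Let $G\subset\Omega$ be open sets, $q$ a positive definite quadratic form and $F\in L^2_{\rm loc}(\Omega,\R^n)$. Suppose that $h\in C(\Omega,\R)$ vanishes on $\Omega\setminus G$, is smooth in $G$, and satisfies $q(\partial)h={\rm div}\,F$ in $G$. Then $h\in W^{1,2}_{\rm loc}(\Omega)$.
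\end{lemma}

\begin{proof}
For $\eps>0$ put $h_\eps={\rm sgn}(h)\max(|h|-\eps,0)$. This function vanishes near each point of $\Omega\setminus G$, so it is locally Lipschitz in $\Omega$. If $\chi\in C_c^\infty(\Omega)$, then $\chi^2h_\eps$ has compact support in $G$ and may be used as a test function. Since $\nabla h=\nabla h_\eps$ where $h_\eps\neq0$, we get
\[
\int\chi^2|\nabla h_\eps|^2\leq C\int\Bigl(|\chi\nabla h_\eps||h\nabla\chi|+|\chi F||\chi\nabla h_\eps|+|\chi F||h\nabla\chi|\Bigr).
\]
Hence $\|\chi\nabla h_\eps\|_{L^2}$ is bounded independently of $\eps$. As $h_\eps\to h$ uniformly, the lemma follows.
\end{proof}

The rest of this section prepares the counterexamples. For a compact set $K$ we write $K_\rho=\{x:\ {\rm dist}(x,K)<\rho\}$, and we set $R=2\sqrt n+1$. We first surround $K$ by a hypersurface whose geometry is controlled independently of $K$.

\begin{lemma}
\label{geom}
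There are positive constants $c_0$, $C$, $C_1,C_2,\ldots$, depending only on $n$, with the following property. To each nonempty compact $K\subset\R^n$ there is $t\in C^\infty(\R^n,\R)$ such that
\begin{itemize}
\item[(i)] $t>c_0$ on $K$, and $t<-c_0$ outside $K_{R-1}$;
\item[(ii)] $|\nabla^lt|\leq C_l$ for $l\geq1$, and $|\nabla t|\geq c_0$ on $\{|t|\leq c_0\}$;
\item[(iii)] for $0<\rho\leq c_0$, the set $\{|t|\leq\rho\}$ meets each unit ball in measure at most $C\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty((-1,1)^n)$ with $\sum_{z\in\mathbb{Z}^n}\psi(\cdot-z)=1$, and put $f_S=\sum_{z\in S}\psi(\cdot-z)$ for $S\subset\mathbb{Z}^n$. Up to translation, the restrictions of the $f_S$ to the closed unit cubes of the lattice form a finite family. By Sard's theorem, its members have a common regular value $\tau\in(0,1)$. By compactness, the functions $f_S-\tau$ satisfy (ii) and (iii) with constants independent of $S$, and we may take $c_0<\min(\tau,1-\tau)$. Now let $S$ consist of those $z$ for which $z+(-1,1)^n$ meets $K$. Then $f_S=1$ on $K$ and $f_S=0$ outside $K_{R-1}$, so $t=f_S-\tau$ satisfies (i) as well.
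\end{proof}

The algebraic input of the construction is the following. Let $P\in\cR$ be homogeneous of degree $d$, with no zero in $\R^n\setminus\{0\}$. Let $U\neq\{0\}$ be a subspace of $\R^m$, and let $b$ be an $m\times L$ matrix whose columns $b_1,\ldots,b_L$ are $U$-valued homogeneous polynomials. We call the triple $(P,U,b)$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $P$ divides every entry of $A(\xi)b(\xi)$;
\item[(A2)] for each $\nu\in U\setminus\{0\}$, the greatest common divisor $\Gamma_\nu$ of the polynomials $P,\nu\cdot b_1,\ldots,\nu\cdot b_L$ has degree at most $d-4$.
\end{itemize}
By (A1), if $\Phi$ is $\R^L$-valued and $P(\partial)\Phi=0$, then $b(\partial)\Phi$ is a $U$-valued solution. Replacing a column $b_l$ by the $n$ columns $\xi_1^eb_l,\ldots,\xi_n^eb_l$ affects neither condition. So we may and shall assume that all columns have the same degree $j\geq d+1$.

Fix an admissible triple, and write $p=(\nu,N)$ for points of $U\times\R^n$. Below, $\nu$ will be the direction of a solution and $N$ a normal to the boundary. A \emph{profile} is a function of the form
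\begin{equation}
\label{profile}
W(p,y,s)={\rm Re}\sum_ke^{ik\cdot y}\,b(ik+N\partial_s)\,a_k(p,s),\qquad y\in\R^n,\ s\in\R,
\end{equation}
where $k$ ranges over a finite subset of $\R^n$. Here the $a_k$ are smooth $\C^L$-valued functions, compactly supported in $p$, such that
\begin{equation}
\label{ode}
P(ik+N\partial_s)\,a_k=0,
\end{equation}
and we require that, for some $\mu>0$, they are $O(e^{-\mu s})$ on $\{s\geq-3\}$ together with each of their derivatives. Profiles form a real vector space. We put
\[
X=\{(\nu,N)\in U\times\R^n:\ |\nu|=1,\ c_0\leq|N|\leq C_1\}.
\]
The next lemma produces a profile whose $\nu$-component is negative on a whole corrugated surface, although it tends to zero as $s\to+\infty$. For harmonic functions the maximum principle would forbid this.

\begin{lemma}
\label{cell}
There are a profile $W$, a number $\sigma>0$, and a smooth real function $\eta(p,y)$ with bounded derivatives, such that $|\eta|+\sigma\leq1$ and
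\begin{equation}
\label{neg}
\nu\cdot W(p,y,s)\leq-1\qquad\mbox{whenever }p\in X\mbox{ and }|s-\eta(p,y)|\leq\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Let $N$ and $k$ be linearly independent in $\R^n$. The polynomial $z\mapsto P(ik+zN)=i^dP(k-izN)$ has degree $d$ and no root on the imaginary axis, and its roots are symmetric with respect to that axis. So exactly half of them have negative real part. The same holds for each factor of $P$. The monic polynomial having these $d/2$ roots depends smoothly on $(N,k)$. Consequently the $\C^L$-valued solutions $a(s)$ of \eqref{ode} which tend to zero at $+\infty$ are parametrized by their derivatives of order less than $d/2$ at $s=0$. They depend smoothly on $(N,k)$, and all their derivatives decay exponentially, locally uniformly in $(N,k)$.

Call $(p,k)$ \emph{good} if $N$ and $k$ are independent and the linear map
\begin{equation}
\label{jet}
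a\mapsto\bigl(h(0),h'(0)\bigr),\qquad h=\nu\cdot b(ik+N\partial_s)a,
\end{equation}
sends the space of decaying solutions onto $\C^2$. This is an open condition. By homogeneity, it is unchanged when $k$ is multiplied by a positive number.

We claim that to each $p\in X$ there is $k$ such that $(p,k)$ is good. Write $P=\Gamma_\nu P_\nu$, so that $\deg P_\nu\geq4$. The polynomials $P_\nu$ and $\nu\cdot b_l/\Gamma_\nu$, $1\le l\le L$, have no common factor, hence their common zero set $Y\subset\C^n$ has dimension at most $n-2$. Thus $Y+\C N$ lies in a proper algebraic subset of $\C^n$, and we can choose a real $k$, independent of $N$, such that the line $ik+\C N$ misses $Y$. Along this line, B\'ezout's identity provides polynomials $\pi_0,\ldots,\pi_L$ in one variable with
\[
\Gamma_\nu(ik+zN)=\pi_0(z)P(ik+zN)+\sum_l\pi_l(z)\,\nu\cdot b_l(ik+zN).
\]
Let $h$ be any decaying solution of $P_\nu(ik+N\partial_s)h=0$. There is an exponential polynomial $f$, with the same exponents as $h$, such that $\Gamma_\nu(ik+N\partial_s)f=h$. Then $a=(\pi_l(\partial_s)f)_{1\leq l\leq L}$ is a decaying solution of \eqref{ode}, and $\nu\cdot b(ik+N\partial_s)a=h$. These functions $h$ form the solution space of an ordinary differential equation of order $\frac12\deg P_\nu\geq2$, so $h(0)$ and $h'(0)$ are arbitrary. This proves the claim.

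By compactness, there are open sets $X_1,\ldots,X_I$ covering $X$, unit vectors $e_1,\ldots,e_I$ and $\rho\in(0,1)$ such that $(p,k)$ is good for $p\in X_l$ and $|k-e_l|\leq\rho$. Put $k_l=\rho^{-l}e_l$. If $p\in X_l$, then $(p,k)$ is good for each of the frequencies
\begin{equation}
\label{freq}
k=k_l,\qquad k=2k_l,\qquad k=k_l\pm k_{l'}\quad(l'<l).
\end{equation}
A smooth family of surjective linear maps has a smooth right inverse. So, for each frequency in \eqref{freq}, we can prescribe the two numbers in \eqref{jet} to be any smooth functions of $p$ with compact support in $X_l$.

Choose real $\chi_l\in C_c^\infty(X_l)$ with $\sum\chi_l^2=1$ on $X$, and put
\[
g(p,y)=\sum_l\chi_l(p)\cos(k_l\cdot y).
\]
For $p\in X$ we have
\[
g^2-\frac12=\frac12\sum_l\chi_l^2\cos(2k_l\cdot y)+\sum_{l'<l}\chi_l\chi_{l'}\sum_\pm\cos\bigl((k_l\pm k_{l'})\cdot y\bigr).
\]
Hence there are profiles $W_1$ and $W_2$ such that, for $p\in X$ and $s=0$,
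\[
\nu\cdot W_1=0,\qquad\partial_s(\nu\cdot W_1)=g,\qquad\nu\cdot W_2=g^2-\frac12.
\]
Let $\beta>0$ be small. If $|s+\beta g|\leq\beta^2$, Taylor's formula gives, uniformly in $p\in X$ and $y$,
\[
\nu\cdot(W_1+\beta W_2)=sg+\beta\Bigl(g^2-\frac12\Bigr)+O(\beta^2)=-\frac\beta2+O(\beta^2).
\]
It remains to take $W=4\beta^{-1}(W_1+\beta W_2)$, $\eta=-\beta g$ and $\sigma=\beta^2$.
\end{proof}

Fix $W$, $\eta$ and $\sigma$ as in Lemma \ref{cell}. Let $M\geq2$ bound $|W|$ on $\{s\geq-3\}$ and put $\delta=M^{-2}$. Under the conditions in \eqref{neg},
\begin{equation}
\label{gain}
|\nu+\delta W|^2\leq1-2\delta+\delta^2M^2=1-\delta.
\end{equation}
Choose $\theta\in(\sqrt{1-\delta},1)$, and then $\eps>0$ so small that
\begin{equation}
\label{const}
\sqrt{1-\delta}+(2R+1)\eps\leq\theta,\qquad(1+2R\eps)\,\theta\leq1-\frac{\eps}{1-\theta}.
\end{equation}
In particular $2R\eps\leq1$. We can now carry out the basic step.

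\begin{lemma}
\label{step}
There is a constant $\Lambda\geq2$ with the following property. Let $K$ be a nonempty compact set and $v:K_R\to U$ a solution such that
\[
|\nabla v|\leq\eps\ \mbox{ on }K_R,\qquad1\leq|v|\leq1+2R\eps\ \mbox{ on }K_R\setminus K.
\]
Then there is a Lipschitz function $\tilde v:\R^n\to U$, vanishing outside $K_R$, such that
\begin{itemize}
\item[(i)] $\tilde v$ is a solution on $\{|\tilde v|>\theta\}$;
\item[(ii)] $|\tilde v-v|\leq\eps$ on $K$, and $|\tilde v|\leq3$ outside $K$;
\item[(iii)] $|\nabla\tilde v|\leq\Lambda$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
We use a large parameter $\lambda\geq6/c_0$. Constants in this proof do not depend on $K$, $v$ or $\lambda$.

Let $t$ be given by Lemma \ref{geom} and let $T=\{|t|<c_0\}$, so that $T\subset K_{R-1}\setminus K$. On $T$ define
\[
p(x)=\bigl(v(x)/|v(x)|,\ \nabla t(x)\bigr)\in X.
\]
By \eqref{interior}, applied to $v-v(x)$ on $B(x,1)\subset K_R$, each derivative of $p$ is bounded by a constant. Fix $\zeta\in C_c^\infty((-c_0,c_0))$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $[-c_0/2,c_0/2]$. With the $a_k$ from \eqref{profile}, we put on $\{\lambda t>-3\}$
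\[
\Phi(x)=\lambda^{-j}\zeta(t(x))\,{\rm Re}\sum_ke^{i\lambda k\cdot x}a_k\bigl(p(x),\lambda t(x)\bigr).
\]
Here and below, expressions containing the factor $\zeta(t)$ are zero outside $T$. Let $\varrho=e^{-\mu\lambda t}$ on $T\cap\{\lambda t>-3\}$ and $\varrho=0$ elsewhere.

For any smooth function $a(x,s)$ we have
\[
\partial_l\bigl[e^{i\lambda k\cdot x}a(x,\lambda t)\bigr]=e^{i\lambda k\cdot x}\bigl[\lambda(ik_l+\partial_lt\,\partial_s)a+\partial_{x_l}a\bigr](x,\lambda t),
\]
where $k_l$ now denotes the $l$-th coordinate of $k$. Iterating this formula, we find that
\begin{equation}
\label{lead}
\bigl|b(\partial)\Phi-\zeta(t)\,W(p,\lambda x,\lambda t)\bigr|\leq C\lambda^{-1}.
\end{equation}
In the corresponding expansion of $P(\partial)\Phi$, the term of order $\lambda^{d-j}$ vanishes by \eqref{ode}. Let $\omega$ be a smooth function on $\R$, equal to $0$ on $(-\infty,-5/2]$ and to $1$ on $[-2,\infty)$, and put $F=\omega(\lambda t)P(\partial)\Phi$. Then $F$ is smooth and compactly supported in $\R^n$, and with $e=j-d+1\geq2$ we have
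\begin{equation}
\label{error}
|\partial^\gamma F|\leq C_\gamma\,\lambda^{|\gamma|-e}\varrho.
\end{equation}

Next we remove this error. The operator $P(\partial)$ has a real fundamental solution $E$ whose derivatives of order $d-1$ are locally integrable functions, smooth away from the origin and homogeneous of degree $1-n$, see \cite[Thm.~7.1.20]{Hor}. Each component of $b(\partial)(E*F)$ is a finite linear combination of terms $E'*\partial^\gamma F_l$, where $E'$ is such a derivative, $F_l$ is a component of $F$ and $|\gamma|=e$. Take $\chi\in C_c^\infty(B(0,1))$ equal to $1$ near the origin, and write
\[
E'*\partial^\gamma F_l=(\chi E')*\partial^\gamma F_l+\partial^\gamma\bigl((1-\chi)E'\bigr)*F_l.
\]
The function $\chi E'$ belongs to $L^{(n+1)/n}$, while the integral of $\varrho^{n+1}$ over a unit ball is at most $C/\lambda$ by Lemma \ref{geom} (iii). By \eqref{error} and H\"older's inequality, the first term is at most $C\lambda^{-1/(n+1)}$. The kernel in the second term is $O(|x|^{1-n-e})$ at infinity, hence integrable, so that term is at most $C\lambda^{-e}$.

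On $\{\lambda t>-2\}$ we have $P(\partial)(\Phi-E*F)=0$, therefore
\[
w=b(\partial)(\Phi-E*F)
\]
is a $U$-valued solution there. By \eqref{lead} and the preceding estimates, we can fix $\lambda$, independently of $K$ and $v$, so that
\begin{equation}
\label{close}
\bigl|w-\zeta(t)\,W(p,\lambda x,\lambda t)\bigr|\leq\eps\qquad\mbox{on }\{\lambda t>-2\}.
\end{equation}
Thus $|w|\leq M+1$ on this set and $|w|\leq\eps$ on $K$. Since $|\nabla t|\leq C_1$, it also follows from \eqref{interior} that $|\nabla w|\leq C\lambda$ on $\{\lambda t\geq-1\}$.

Finally we cut off along the corrugated surface. On $T$ put
\[
S(x)=\frac{\lambda t(x)-\eta(p(x),\lambda x)}{\sigma},\qquad\Upsilon=\min\bigl(1,\max(0,S)\bigr).
\]
Since $|\eta|+\sigma\leq1$, we have $\Upsilon=1$ where $\lambda t\geq1$ and $\Upsilon=0$ where $\lambda t\leq-1$. We extend $\Upsilon$ to $\R^n$ by these rules, and then $|\nabla\Upsilon|\leq C\lambda$. Define
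\[
\tilde v=\Upsilon\,(v+\delta w)\ \mbox{ on }\{\lambda t>-2\},\qquad\tilde v=0\ \mbox{ elsewhere}.
\]
On the layer $\{x\in T:\ 0\leq S\leq1\}$ we have $\zeta(t)=1$, and \eqref{gain} applies. Using \eqref{close} and \eqref{const}, we obtain there
\[
|v+\delta w|\leq\sqrt{1-\delta}+2R\eps+\eps\leq\theta.
\]
So $\Upsilon=1$ on the open set $\{|\tilde v|>\theta\}$, which gives (i). As $\nabla\Upsilon$ vanishes off the layer, the same bound gives $|\nabla\tilde v|\leq C\lambda$, which is (iii). On $K$ we have $\tilde v-v=\delta w$, and outside $K$ we have $|\tilde v|\leq2+\delta(M+1)\leq3$. This proves (ii).
\end{proof}

\begin{coro}
\label{counter}
If $A$ has an admissible triple, then there are $\alpha\in(0,1)$ and a nonzero compactly supported $u\in C^\alpha(\R^n,\R^m)$ which is a solution on $\{u\neq0\}$.
\end{coro}

\begin{proof}
Put $Q=\Lambda/(\eps\theta)$ and let $v_0$ be a constant unit vector in $U$. We construct compactly supported Lipschitz functions $v_l:\R^n\to U$, $l\geq1$, such that $v_l$ is a solution on $\{|v_l|>\theta^l\}$ and
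\begin{equation}
\label{induct}
|\nabla v_l|\leq\eps(\theta Q)^l,\qquad|v_l-v_{l-1}|\leq5\theta^{l-1},\qquad|v_l(0)-v_{l-1}(0)|\leq\eps\theta^{l-1}.
\end{equation}
Lemma \ref{step}, applied to $v_0$ with $K=\{0\}$, yields $v_1$. Given $v_1,\ldots,v_l$, set
\[
v(x)=\theta^{-l}v_l(Q^{-l}x),\qquad K=\{|v|\geq1+2R\eps\}.
\]
The set $K$ is compact. It contains $0$, since by \eqref{induct} and \eqref{const}
\begin{equation}
\label{origin}
|v_l(0)|\geq1-\frac\eps{1-\theta}\geq(1+2R\eps)\,\theta.
\end{equation}
As $|\nabla v|\leq\eps$, we have $|v|>1$ on $K_R$, so $v$ is a solution there. Thus Lemma \ref{step} applies, and $v_{l+1}(x)=\theta^l\tilde v(Q^lx)$ has the required properties. Moreover, its support lies within distance $RQ^{-l}$ of that of $v_l$.

It follows that $v_l$ converges uniformly to a compactly supported function $u$, and $u(0)\neq0$ by \eqref{origin}. If $u(x)\neq0$, then $|v_l|>\theta^l$ on a fixed neighborhood of $x$ for all large $l$, so $u$ is a solution near $x$. Lastly, if $Q^{-l-1}<|x-y|\leq Q^{-l}$ with $l\geq1$, then
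\[
|u(x)-u(y)|\leq2\sup|u-v_l|+\eps(\theta Q)^l|x-y|\leq C\theta^l.
\]
Hence $u\in C^\alpha$ with $\alpha=\log(1/\theta)/\log Q$.
\end{proof}

\section{The Rad\'o Property of First Order Elliptic Systems}
\label{main}

\begin{theorem}
\label{thm}
Let $A$ be a first order elliptic system with constant coefficients in $\R^n$.
\begin{itemize}
\item[(a)] If $A$ is triangular, then it has the Rad\'o property.
\item[(b)] Suppose that $P_A$ has an irreducible factor of degree greater than $2$, or else that $n=3$ and $A$ is square but not triangular. Then there are $\alpha\in(0,1)$ and a nonzero compactly supported $u\in C^\alpha(\R^n,\R^m)$ which is a solution on $\{u\neq0\}$. In particular, $A$ does not have the Rad\'o property.
\end{itemize}
Consequently, a square system in $\R^3$ has the Rad\'o property if and only if it is triangular.
\end{theorem}

\begin{proof}
To prove (a), let $u$ be continuous on $\Omega$ and a solution on $G=\{u\neq0\}$. Assume that $\nu_i\cdot u\in W^{1,2}_{\rm loc}(\Omega)$ for $i<j$. Then the right-hand side of \eqref{tri} is, in $G$, the divergence of a field in $L^2_{\rm loc}(\Omega)$. Lemma \ref{energy} shows that $\nu_j\cdot u\in W^{1,2}_{\rm loc}(\Omega)$. By induction $u\in W^{1,2}_{\rm loc}(\Omega)$, and we conclude by \eqref{sob}.

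We turn to (b). A nonzero compactly supported function is not a solution on $\R^n$. So, by Corollary \ref{counter}, it is enough to find an admissible triple.

Suppose first that $P$ is an irreducible factor of $P_A$ of degree $d>2$. Then $d\geq4$, since $d$ is even. All $m\times m$ minors of $A$ vanish in the integral domain $\cR/(P)$. Hence the graded module of those $f\in\cR^m$ for which $Af\equiv0$ modulo $P$ contains an element which is nonzero modulo $P$. Let $f_1,\ldots,f_L$ be homogeneous generators of this module. Then
\[
V=\{\nu\in\R^m:\ P\mbox{ divides }\nu\cdot f_l\mbox{ for all }l\}
\]
is a proper subspace of $\R^m$. Put $U=V^\perp$ and let $b_l$ be the orthogonal projection of $f_l$ on $U$. Since $b_l\equiv f_l$ modulo $P$, condition (A1) holds. If $\nu\in U\setminus\{0\}$, some $\nu\cdot b_l$ is not divisible by $P$. Hence $\Gamma_\nu=1$, and (A2) holds too.

Suppose now that $n=3$ and that $A$ is square but not triangular. Put $P=\det A$ and $\fm=(\xi_1,\xi_2,\xi_3)$. We use the following facts on the Castelnuovo-Mumford regularity of a finitely generated graded $\cR$-module $\cQ$, see \cite[Ch.~4 and Appendix 1]{Eis}.
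\begin{itemize}
\item One has ${\rm reg}\,\cQ\leq c$ if and only if $\cQ$ has a graded free resolution whose $i$-th term is generated in degrees at most $c+i$. Equivalently, the local cohomology $H^i_\fm(\cQ)$ vanishes in degrees greater than $c-i$, for each $i$.
\item For a graded submodule $\cQ'$ one has ${\rm reg}(\cQ/\cQ')\leq\max({\rm reg}\,\cQ,\ {\rm reg}\,\cQ'-1)$.
\item If $\widetilde\cQ$ is the associated sheaf on the projective plane over $\R$, there is an exact sequence
\begin{equation}
\label{lc}
0\to H^0_\fm(\cQ)\to\cQ\to\bigoplus_{e\in\mathbb{Z}}H^0(\widetilde\cQ(e))\to H^1_\fm(\cQ)\to0.
\end{equation}
\end{itemize}

Let $\cM$ be the quotient of $\cR^m$ by the rows of $A(\xi)$. It is annihilated by $P$, its part of degree zero is $\R^m$, and it has the resolution
\[
0\to\cR(-1)^m\to\cR^m\to\cM\to0.
\]
Thus ${\rm reg}\,\cM\leq0$. Consider the subspaces $V\subset\R^m$ such that ${\rm reg}(\cM/\cR V)\leq0$, and which have a basis $(\nu_j)$ satisfying relations
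\[
q_j\nu_j=\sum_{i<j}p_{ji}\nu_i\qquad\mbox{in }\cM,
\]
with $q_j$ and $p_{ji}$ as in \eqref{tri}. The zero subspace is one of them, and we choose a maximal one. These relations imply \eqref{tri} for every solution, so $V\neq\R^m$. Put $U=V^\perp$ and $\cQ=\cM/\cR V$, and identify the part of degree zero of $\cQ$ with $U$.

Observe that the annihilator $J$ of a nonzero $\nu\in U\subset\cQ$ cannot be one of the ideals
\begin{equation}
\label{ideals}
\fm,\qquad(\ell,q),\qquad(q),
\end{equation}
where $\ell\neq0$ is a linear form and $q$ is a positive definite quadratic form. Indeed, each of these ideals contains a positive definite quadratic form, and the Koszul resolution gives ${\rm reg}(\cR/J)\leq1$. We would then have ${\rm reg}(\cQ/\cR\nu)\leq0$, and $V+\R\nu$ would contradict the maximality of $V$.

We deduce that all associated primes of $\cQ$ have height one. None has height zero, since $P\cQ=0$. The submodule $H^0_\fm(\cQ)$ is concentrated in degree zero, so it is annihilated by $\fm$, and it vanishes by the above observation. This excludes height three. Also $H^1_\fm(\cQ)$ vanishes in degree zero, so \eqref{lc} identifies $U$ with $H^0(\widetilde\cQ)$.

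Suppose that $\fp$ were an associated prime of height two. It is homogeneous and contains $P$, hence it is the ideal of a pair of conjugate non-real points of the projective plane. Thus $\fp=(\ell,q)$, where $\ell$ defines the real line through these points and $q$ is positive definite on $\ker\ell$. Adding a multiple of $\ell^2$, we may take $q$ positive definite on $\R^3$. A shift of $\cR/\fp$ embeds in $\cQ$. Its sheaf has zero-dimensional support, so it has a nonzero global section. This gives a nonzero $\nu\in U$ annihilated by $\fp$. A homogeneous ideal strictly larger than $\fp$ contains a power of $\fm$, and $H^0_\fm(\cQ)=0$, so the annihilator of $\nu$ is exactly $\fp$. This was ruled out in \eqref{ideals}.

Since $\cR$ is factorial, it follows that the annihilator of each $\nu\in U\setminus\{0\}$ is principal. Its generator $P^\nu$ is a nonconstant factor of $P$. It does not have degree $2$, by \eqref{ideals} again, so that
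\begin{equation}
\label{deg4}
\deg P^\nu\geq4.
\end{equation}

Next, $\cQ$ embeds in a free module over $\cR/(P)$. To see this, note that polynomials prime to $P$ are not zero divisors on $\cQ$. So $\cQ$ embeds in its localization over the total ring of fractions of $\cR/(P)$. That ring is a finite product of proper quotients of discrete valuation rings. Over such a quotient, a finitely generated module is a direct sum of cyclic modules, each of which embeds in the ring. Clearing denominators yields the assertion.

Let $\varphi_1,\ldots,\varphi_L$ be homogeneous generators of ${\rm Hom}_\cR(\cQ,\cR/(P))$. By what precedes, their kernels have trivial intersection. Lifting the values of $\varphi_l$ on an orthonormal basis of $U$, we get a $U$-valued homogeneous polynomial $b_l$ such that $\varphi_l(\nu)\equiv\nu\cdot b_l$ modulo $P$ for all $\nu\in\R^m$. The rows of $A$ are zero in $\cQ$, which gives (A1). If $\nu\in U\setminus\{0\}$, then every $\varphi_l$ vanishes at $(P/\Gamma_\nu)\nu$, so this element is zero. Hence $P^\nu$ divides $P/\Gamma_\nu$, and (A2) follows from \eqref{deg4}. Thus $(P,U,b)$ is admissible.
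\end{proof}

We add three remarks on the scope of the theorem.
\begin{itemize}
\item By (a), a continuous Clifford valued function which is monogenic off its zero set is monogenic. The same holds for Fueter regular functions and for Stein-Weiss systems of conjugate harmonic functions.
\item In the plane every square elliptic system is triangular. Indeed, the real Schur form of $A_1^{-1}A_2$ makes it block triangular with elliptic $2\times2$ diagonal blocks, and applying the adjugate of each block yields \eqref{tri}. So, for square systems, failure begins in dimension three.
\item For $n\geq4$, the theorem leaves undecided those square systems which are not triangular although their determinant is a product of quadratic forms. It also says nothing about scalar equations of higher order.
\end{itemize}

\section{Variations}
\label{var}

The exponent $\alpha$ in Theorem \ref{thm} (b) cannot be close to $1$. In fact, for every elliptic system, the Lipschitz assumption recalled in the introduction can be weakened to a H\"older condition.

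\begin{theorem}
\label{holder}
Let $\kappa,\kappa'$ be as in \eqref{ell} and let $1-\kappa/\kappa'<\alpha<1$. If $u\in C^\alpha_{\rm loc}(\Omega,\R^m)$ is a solution on $\{u\neq0\}$, then it is a solution on $\Omega$.
\end{theorem}

\begin{proof}
Put $\gamma=1/\alpha-1$. Let $x$ lie in a fixed compact subset of $\Omega$, with $u(x)\neq0$. For a small constant $c$, the ball of radius $c|u(x)|^{1/\alpha}$ about $x$ lies in $\Omega$, and $|u-u(x)|\leq|u(x)|/2$ on it. So \eqref{interior} gives $|\nabla u(x)|\leq C|u(x)|^{-\gamma}$.

For $\tau>0$ let $\phi=\min(1,|u|/\tau)^\gamma$ and $u_\tau=\phi u$. By the bound just obtained, $u_\tau$ is locally Lipschitz in $\Omega$. The function $A(\partial)u_\tau$ vanishes almost everywhere outside $\{0<|u|<\tau\}$. On that set it equals $A(\nabla\phi)u$, and
\[
|u||\nabla\phi|=\gamma\phi\,\bigl|\nabla|u|\bigr|=\frac\gamma{1+\gamma}\bigl|\nabla|u_\tau|\bigr|\leq(1-\alpha)|\nabla u_\tau|.
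\]
Hence, for $\chi\in C_c^\infty(\Omega)$, inequality \eqref{korn} yields
\[
\kappa\|\nabla(\chi u_\tau)\|_{L^2}\leq\kappa'(1-\alpha)\|\nabla(\chi u_\tau)\|_{L^2}+2\kappa'\bigl\||u||\nabla\chi|\bigr\|_{L^2}.
\]
Since $\kappa'(1-\alpha)<\kappa$, the left-hand side stays bounded as $\tau\to0$. As $|u_\tau-u|\leq\tau$, we get $u\in W^{1,2}_{\rm loc}(\Omega)$, and \eqref{sob} applies.
\end{proof}

Thus each system in Theorem \ref{thm} (b) has a critical exponent $\alpha_*\in(0,1-\kappa/\kappa']$: Rad\'o's theorem is true in $C^\alpha$ for $\alpha>\alpha_*$ and false for $\alpha<\alpha_*$. Such systems are the rule in dimension three and higher.

\begin{theorem}
\label{generic}
Let $n\geq3$. Among square elliptic systems of a given size $m$, those having the Rad\'o property lie in a proper algebraic subset of the space of all $n$-tuples of $m\times m$ matrices. In particular, every square elliptic system, the Dirac operator included, has arbitrarily small perturbations for which the conclusion of Theorem \ref{thm} (b) holds.
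\end{theorem}

\begin{proof}
Ellipticity is an open condition. It forces $m\geq n\geq3$, because $\xi\mapsto A(\xi)z$ is injective for $z\neq0$. The forms of degree $m$ which are zero or reducible over $\C$ make up an algebraic set, hence so do the tuples whose determinant is such a form. This set of tuples is proper. Indeed, the matrix with $\xi_1$ on the diagonal, $\xi_2$ on the superdiagonal and $\xi_3$ in the lower left corner has the irreducible determinant $\xi_1^m-(-1)^m\xi_2^{m-1}\xi_3$. Every elliptic system outside this set satisfies the first hypothesis of Theorem \ref{thm} (b).
\end{proof}

Let us check the assertions made about \eqref{example}. For $\epsilon=0$ its solutions are harmonic. In general its determinant is, up to sign,
\[
|\xi|^4+\epsilon^2\xi_1\xi_2\xi_3^2=\xi_3^4+(2\rho^2+\epsilon^2\xi_1\xi_2)\xi_3^2+\rho^4,\qquad\rho^2=\xi_1^2+\xi_2^2,
\]
so the system is elliptic for $0\leq\epsilon\leq1$. A factorization into real quadratic forms would read
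\[
(\xi_3^2+\ell\xi_3+c\rho^2)(\xi_3^2-\ell\xi_3+c^{-1}\rho^2),
\]
with $c>0$ and $\ell$ linear in $\xi_1,\xi_2$. Comparing coefficients gives
\[
(c-c^{-1})\ell=0,\qquad(c+c^{-1}-2)\rho^2-\ell^2=\epsilon^2\xi_1\xi_2.
\]
By the first equation, the left-hand side of the second is semidefinite, so $\epsilon=0$. Hence the determinant is irreducible for $0<\epsilon\leq1$, and Theorem \ref{thm} (b) applies.

\section{Solutions with vanishing boundary values}
\label{uniq}

Prescribing all the boundary values of a solution to a first order elliptic system is a strongly overdetermined problem. On a smooth bounded domain, a solution which is smooth up to the boundary and vanishes there is zero, by \eqref{korn}. For holomorphic or monogenic functions, the maximum principle gives the same conclusion on any bounded domain, assuming only continuity. The next result tells which square systems in $\R^3$ share this feature.

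\begin{theorem}
\label{unique}
For a square elliptic system $A$ in $\R^3$, the following are equivalent:
\begin{itemize}
\item[(i)] $A$ is triangular;
\item[(ii)] $A$ has the Rad\'o property;
\item[(iii)] for every bounded domain $D$, a solution on $D$ which is continuous on $\overline D$ and vanishes on $\partial D$ is identically zero.
\end{itemize}
In any dimension, (iii) fails whenever $P_A$ has an irreducible factor of degree greater than $2$, even for solutions that are H\"older continuous on $\overline D$.
\end{theorem}

\begin{proof}
Theorem \ref{thm} (a) says that (i) implies (ii). Assume (ii), and let $u$ be as in (iii). Its extension by zero is continuous and is a solution off its zero set. So it is a compactly supported solution on $\R^3$, and it vanishes.

If (i) fails, or under the hypothesis of the last sentence, let $u$ be given by Theorem \ref{thm} (b) and let $D$ be a connected component of $\{u\neq0\}$. Then $D$ is bounded, $u$ is a nowhere vanishing solution on $D$, and $u=0$ on $\partial D$. Thus (iii) fails.
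\end{proof}

This failure is already visible on smooth domains. With $u$ as in Theorem \ref{thm} (b), Sard's theorem shows that $\{|u|>\tau\}$ has smooth boundary for almost every $\tau>0$. Let $D_\tau$ be the component containing a fixed maximum point of $|u|$. Then $u$ is a solution near $\overline{D_\tau}$, and $|u|=\tau$ on $\partial D_\tau$. Letting $\tau\to0$, we see that no estimate
\[
\sup_D|u|\leq C\sup_{\partial D}|u|
\]
can hold for such a system with a constant independent of the smooth bounded domain $D$, however close the system is to the Dirac operator.

\end{document}
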